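\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\meas}{\operatorname{meas}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\lc}{\lesssim}
\newcommand{\lca}{\lessapprox}
\newcommand{\inn}[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Fractional Schr\"odinger means with $L^p$ data]{Pointwise convergence of fractional Schr\"odinger means with $L^p$ data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $a>0$, $a\neq1,2$, and $1<p\le 5/4$. In dimensions $d\ge3$, and for $a<1$ also in the plane, we determine the critical number of derivatives in $L^p$ for almost everywhere convergence of $e^{it|D|^a}f$ to $f$. We also find the critical exponent for the global maximal inequality.
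\end{abstract}

\maketitle

\section*{Introduction}

This paper concerns the solutions of fractional Schr\"odinger equations on $\R^d$,
$$
e^{it|D|^a}f(x)=(2\pi)^{-d}\int e^{i(\inn x\xi+t|\xi|^a)}\widehat f(\xi)\,d\xi .
$$
We ask how regular $f$ must be for the solution to converge to $f$ almost everywhere as $t\to0$. Regularity will be measured in the Bessel potential spaces $L^p_s(\R^d)$ with $p<2$.

For $p=2$ this is Carleson's problem \cite{carleson}. For $a=2$ its critical exponent is $\frac d{2(d+1)}$, by \cite{carleson}, \cite{dk}, \cite{bourgain}, \cite{dgl} and \cite{dz}. Much less is known for $p<2$. Pan, Sun and Tan \cite{pst} recently gave sufficient conditions for $L^p_s$ data. They showed that these are sharp for $1\le p\le2$ when $d=1$, and for $p=1$ in higher dimensions. See also \cite{line} for fractional means on the line. To our knowledge, the critical exponent has not been found for any $1<p<2$ when $d\ge2$ and $a\ne1,2$.

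We find it here for $1<p\le5/4$. In this range the worst data turn out to be modulated functions on a single thin tube.

\section{Statement of results}\label{statement}

Throughout the paper we assume
\begin{equation}\label{hyp}
a>0,\quad a\neq1,2,\qquad\text{and either $d\ge3$, or $d=2$ and $a<1$.}
\end{equation}
With $\frac1p+\frac1{p'}=1$, set
$$
\sigma(p)=\frac d2-\frac{2d-1}{2p'} .
$$

\begin{theorem}\label{mainthm}
Let $1<p\le5/4$.

(i) If $s>\min\{a,1\}\,\sigma(p)$ and $f\in L^p_s(\R^d)$, then
$$\lim_{t\to0+}e^{it|D|^a}f(x)=f(x)\quad\text{for almost every $x$.}$$

(ii) If $s<\min\{a,1\}\,\sigma(p)$, there are $f\in L^p_s(\R^d)$ and $t_j\to0+$ such that $\sup_j|e^{it_j|D|^a}f|=\infty$ on a set of positive measure.
\end{theorem}

In (i) the solution is defined by its Littlewood--Paley series. We shall show that, for almost every $x$, this series converges uniformly in $t\in[0,1]$. For $a>1$ the global problem has a larger critical exponent.

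\begin{theorem}\label{globalthm}
Let $1<p\le5/4$. The inequality
\begin{equation}\label{global}
\Big\|\sup_{0<t\le1}\big|e^{it|D|^a}f\big|\Big\|_{L^p(\R^d)}\le C\|f\|_{L^p_s}
\end{equation}
holds if $s>a\,\sigma(p)$ and fails if $s<a\,\sigma(p)$.
\end{theorem}

The new results are the positive ones. The counterexamples are of a known type, going back to Dahlberg and Kenig \cite{dk} and Tao \cite{tao98}.

To obtain these theorems by interpolating between $L^1$ and $L^2$, one would need an $L^2$ estimate with $\sigma(2)=1/4$. The known $L^2$ estimates require more. For instance, in the plane Cho and Ko \cite{ck} proved convergence for $s>1/3$ when $a>1$. For $a<1$, Chen, Fan, Liu and Zheng \cite{cflz} showed that the sharp planar condition is $s\ge a/3$. So in the latter case interpolation cannot give Theorem \ref{mainthm}, and our formula cannot persist up to $p=2$.

The problem is a relative of Tao's conjecture on maximal Bochner--Riesz means for $p<2$; see \cite{tao98}, \cite{tao02}, \cite{liwu}, \cite{ganwu}, and the sharp planar $L^{4/3}$ estimate of Guo and Wang \cite{guowang}. From that work we take the observation that data in a small cube produce a function of $t$ with small bandwidth (\cite{tao02}, and in pointwise bilinear form \cite{guowang}). We balance this against weak orthogonality by means of a density decomposition, a technique of Heo, Nazarov and Seeger \cite{hns}; a decomposition by density also appears in \cite{tao02}. We discard directions that carry too much energy, in the spirit of \cite{giow}. The main new ingredient is the scalar product estimate of Lemma \ref{scalar}. It is here that we use $a\neq2$.

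The method has limits. We do not settle the range $5/4<p<2$, the endpoint values of $s$, or the case $d=2$, $a>1$. We see no reason why $5/4$ should be optimal.

\medskip
\noindent{\it Structure of the paper.}
In \S\ref{modelsect} we describe the approach and prove two elementary lemmas. The main section is \S\ref{mainsect}, where we prove a maximal inequality for discrete sums, apart from the scalar product estimate, which is proved in \S\ref{scalarsect}. The inequality is applied to a single dyadic frequency in \S\ref{onefreq}. The positive results follow in \S\ref{concl}, and the counterexamples are in \S\ref{sharp}.

\medskip
\noindent{\it Notation.}
We write $A\lc B$ if $A\le CB$, and $A\asymp B$ if $A\lc B\lc A$. Given a large parameter $\la$, we write $A\lca B$ if $A\le C_\eps\la^\eps B$ for every $\eps>0$. A quantity is \emph{negligible} if it is $O(\la^{-M})$ for every $M$. The cardinality of $E$ is $\#E$, and $\ell(Q)$ is the sidelength of a cube $Q$.

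\section{Bandwidth versus orthogonality: two elementary lemmas}\label{modelsect}

Put $b=a/(a-1)$, so that $b\notin[0,1]\cup\{2\}$ and $(a-1)(b-1)=1$. Let
$$\phi(x)=|x|^b,\qquad w(\xi)=|\xi/b|^a .$$
Direct computation gives
\begin{equation}\label{identities}
\begin{gathered}
\phi(x)=w(\nabla\phi(x)),\qquad \nabla w(\nabla\phi(x))=\frac x{b-1},\\
\phi''(x)=b|x|^{b-4}\big(|x|^2\,\mathrm{Id}+(b-2)xx^T\big).
\end{gathered}
\end{equation}
In particular $\phi''$ is invertible.

Let $x_\circ$ belong to a fixed compact subset of $\R^d\setminus\{0\}$, and let $c_\circ$ be a sufficiently small power of $2$. All constants will be uniform in $x_\circ$. Set
$$\Omega=B(x_\circ,c_\circ),\qquad \Omega^*=B(x_\circ,2c_\circ),\qquad Q_\circ=[0,c_\circ)^d .$$
We may assume that $\nabla\phi$ is bi-Lipschitz on a neighborhood of $\Omega^*-Q_\circ$. Fix compact intervals $I\subset I^*\subset I^{**}$ in $(0,\infty)$, each in the interior of the next. Fix a smooth $\chi\ge0$, compactly supported in $\Omega^*\times I^{**}$ and equal to $1$ on $\Omega\times I^*$. Let $\la$ be a large power of $4$, and for $y\in Q_\circ$ define
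$$e_y(x,t)=e^{i\la t\phi(x-y)} .$$

We shall estimate the supremum in $t$ of sums of the $e_y$. If the points $y$ are concentrated in small cubes, the supremum is cheap, for the following reason.

\begin{lemma}\label{bandwidth}
Let $G(t)=\sum_j\gamma_je^{i\mu_jt}$, where $\sum_j|\gamma_j|\le\la^{2d}$ and the $\mu_j$ lie in an interval of length $L\ge1$. Then, up to a negligible error,
$$\sup_I|G|\lca L^{1/2}\|G\|_{L^2(I^*)} .$$
\end{lemma}

\begin{proof}
We may assume $|\mu_j|\le L$. Let $\varphi$ be a Schwartz function with $\widehat\varphi=1$ on $[-1,1]$, and let $L'=\la^\eps L$. Then $G(t)=\int G(t')L'\varphi(L'(t-t'))\,dt'$. For $t\in I$ the part with $t'\notin I^*$ is negligible. Apply the Cauchy--Schwarz inequality to the rest.
\end{proof}

If instead the points are spread out, we shall use the weak orthogonality of products of the $e_y$. It is governed by the following function. For $y_1,y_2,y_3\in Q_\circ$ write $\xi_j=\nabla\phi(x-y_j)$ and set
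\begin{equation}\label{defP}
P(x;y_1,y_2,y_3)=w(\xi_1)-w(\xi_2)+w(\xi_3)-w(\xi_1-\xi_2+\xi_3).
\end{equation}

\begin{lemma}\label{sublevel}
Let $\rho=|y_1-y_2|\,|y_3-y_2|>0$. Then all $x$-derivatives of $P$ are $O(\rho)$ on $\Omega^*$, and for $\kappa>0$,
$$\meas\{x\in\Omega^*:|P|\le\kappa\rho\}\lc\kappa\log(2+1/\kappa).$$
\end{lemma}

\begin{proof}
With $\eta=\xi_1-\xi_2$ and $\eta'=\xi_3-\xi_2$ we have
$$P=-\int_0^1\!\!\int_0^1\inn{w''(\xi_2+s\eta+s'\eta')\eta}{\eta'}\,ds\,ds' .$$
This gives the bounds for the derivatives. Let $v,v'$ be the unit vectors in the directions of $y_2-y_1$ and $y_2-y_3$. Then $\eta=|y_1-y_2|(\phi''(x)v+O(c_\circ))$, and similarly for $\eta'$. Here and below $O(c_\circ)$ is meant in $C^2(\Omega^*)$. By \eqref{identities}, $w''(\nabla\phi)\phi''=(b-1)^{-1}\mathrm{Id}$. Hence
$$P=-\rho\,\frac b{b-1}\,|x|^{b-4}\,h(x),\qquad h=q+O(c_\circ),$$
where $q$ is the quadratic form
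$$q(x)=\inn v{v'}|x|^2+(b-2)\inn xv\inn x{v'} .$$

Put $\gamma=\inn v{v'}$. The eigenvalues of $q$ are $\mu_\pm=\frac12(b\gamma\pm(b-2))$, and $\gamma$ with multiplicity $d-2$. We claim that at least two of them are bounded away from zero, uniformly in $v,v'$. If $|b\gamma|\le|b-2|/2$, this holds for $\mu_+$ and $\mu_-$. Otherwise, if $d\ge3$, it holds for $\gamma$ and for one of $\mu_\pm$, since $\mu_+-\mu_-=b-2\ne0$. If $a<1$, then $b<0$ and $|\mu_\pm|\ge1$. In view of \eqref{hyp} the claim follows.

Now restrict $h$ to a plane parallel to two such eigenvectors, and use them as coordinate directions. If $c_\circ$ is small, $\nabla h$ is bi-Lipschitz on this section of $\Omega^*$, so $\{|\nabla h|\le2s\}$ has diameter $O(s)$. Also, $h$ is strictly convex or strictly concave on lines in either coordinate direction. On a line in the $j$th direction, the set where $|h|\lc\kappa$ and $|\partial_jh|\ge s/2$ therefore has length $O(\kappa/s)$. It follows that
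$$\{|h|\lc\kappa,\ s\le|\nabla h|<2s\}\quad\text{and}\quad\{|\nabla h|\le\kappa^{1/2}\}$$
have area $O(\kappa)$. Sum over dyadic $s$ with $\kappa^{1/2}\lc s\lc1$ and use Fubini's theorem.
\end{proof}

For $a=2$ the function $P$ vanishes identically when $v\perp v'$, so the lemma is false in that case.

\section{The main inequality}\label{mainsect}

Let $Y\subset\la^{-1}\Z^d\cap Q_\circ$ be nonempty, let $N=\#Y$, and let $|c_y|\le1$ for $y\in Y$. For $E\subset Y$ set
$$F_E=\sum_{y\in E}c_ye_y .$$

\begin{proposition}\label{main}
For all $\alpha>0$,
$$\meas\Big\{x\in\Omega:\sup_{t\in I}|F_Y(x,t)|>\alpha\Big\}\lca\la^{1/4}N^2\alpha^{-5/2}.$$
\end{proposition}

Before proving this we record its consequence for arbitrary coefficients.

\begin{corollary}\label{maincor}
Let $1<p\le5/4$ and $1\le r\le p'/2$. For all sequences $\gamma$ on $\la^{-1}\Z^d\cap Q_\circ$,
$$\Big\|\sup_{t\in I}\Big|\sum_y\gamma_ye_y\Big|\,\Big\|_{L^r(\Omega)}\lca\la^{\frac1{2p'}}\|\gamma\|_{\ell^p}.$$
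\end{corollary}

\begin{proof}
Since $|F_Y|\le N\le\la^d$, summing the proposition over dyadic $\alpha\in[1,N]$ gives $\|\sup_t|F_Y|\|_{5/2}\lca\la^{1/10}N^{4/5}$. Let $\|\gamma\|_{5/4}=1$. The entries smaller than $\la^{-d}$ contribute $O(1)$. The other entries form $O(\log\la)$ classes according to their dyadic size, and we apply the last bound to each class. This proves the case $p=5/4$, $r=5/2$. Linearize the supremum and interpolate with the trivial $\ell^1\to L^\infty$ bound to get the case $r=p'/2$. H\"older's inequality gives the rest.
\end{proof}

\medskip
\noindent{\bf Removing directions with large energy.}
By a \emph{cube} we mean a dyadic subcube $Q$ of $Q_\circ$ with $\ell(Q)\ge1/\la$. Its center is denoted by $y_Q$. For a small cube, the energy $\int|F_E(x,t)|^2dt$ is controlled by a function of the direction of $x-y_Q$. We can therefore truncate it by a cutoff that is constant on rays.

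\begin{lemma}\label{truncation}
Let $\ell(Q)\le\la^{-1/2}$, $E\subset Y\cap Q$ and $A\ge1$. There is a function $\vartheta:S^{d-1}\to[0,1]$, with derivatives of order $j$ bounded by $C_j\la^{j/2}$, such that $\theta_Q(x)=\vartheta\big(\frac{x-y_Q}{|x-y_Q|}\big)$ satisfies
\begin{gather}
\meas\{x\in\Omega:\theta_Q(x)\ne1\}\lc A^{-1},\label{smallset}\\
\theta_Q(x)^2\int_{I^{**}}|F_E(x,t)|^2dt\le A\,\#E,\qquad x\in\Omega^*.\label{flat}
\end{gather}
\end{lemma}

\begin{proof}
Let $g(\xi)=\sum_{y\in E}c_ye^{-i\la\inn\xi y}$. This is a $2\pi$-periodic function with mean square at most $\#E$. Let $\omega,\omega'\in S^{d-1}$ with $|\omega-\omega'|\le\la^{-1/2}$, and let $x=y_Q+s\omega'\in\Omega^*$. For $y=y_Q+\la^{-1/2}v$, Taylor's formula gives
$$\la t\phi(x-y)=\la t\phi(s\omega')-\la^{1/2}\tau\inn\omega v+\psi(v),\qquad\tau=bts^{b-1}.$$
The derivatives of $\psi$ are bounded on $[-\pi,\pi]^d$, uniformly in $x,t,\omega$. Multiply $e^{i\psi}$ by a cutoff equal to $1$ on $[-1,1]^d$ and expand it in a Fourier series. We get
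$$|F_E(x,t)|\lc\sum_{k\in\Z^d}(1+|k|)^{-d-1}|g(\tau\omega+\la^{-1/2}k)| .$$
The variable $\tau$ stays in a fixed compact interval $J\subset\R\setminus\{0\}$. Hence
$$\int_{I^{**}}|F_E(x,t)|^2dt\le W(\omega):=C\sum_k(1+|k|)^{-d-1}\int_J|g(\tau\omega+\la^{-1/2}k)|^2d\tau .$$
In polar coordinates we see that $\int_{S^{d-1}}W\lc\#E$. So the complement of the set $G=\{W\le A\,\#E\}$ has measure $O(1/A)$. Take $\vartheta$ equal to $1$ on $G$ and supported in the $\la^{-1/2}$-neighborhood of $G$.
\end{proof}

\medskip
\noindent{\bf Estimates for scalar products.}
The next lemma is proved in \S\ref{scalarsect}.

\begin{lemma}\label{scalar}
Let $\cQ$ be a family of cubes of sidelength at most $\la^{-1/2}$ whose centers are $\la^{-1/2}$-separated. For $Q\in\cQ$ let $E_Q\subset Y\cap Q$, and let $\theta_Q$ be given by Lemma \ref{truncation}. Put
$$\widetilde F=\sum_{Q\in\cQ}\theta_QF_{E_Q},\qquad n=\sum_{Q\in\cQ}\#E_Q .$$
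Let $\la^{-1/2}\le H\le1$ and $y_1,y_2\in Q_\circ$ with $|y_1-y_2|\lc H$. If $H>\la^{-1/2}$, assume also that $|y_j-y_Q|\asymp H$ for $j=1,2$ and all $Q\in\cQ$. Then
\begin{equation}\label{scalarbound}
\Big|\iint\chi\,e_{y_1}\overline{e_{y_2}}\,|\widetilde F|^2\,dx\,dt\Big|\lca\frac{A\,n}{(1+\la H|y_1-y_2|)^{1/2}} .
\end{equation}
\end{lemma}

\medskip
\noindent{\bf Density decomposition.}
The decay in \eqref{scalarbound} is just enough to sum over sets of dimension $1/2$, so we sort the points of $Y$ by their $1/2$-dimensional density. For $y\in Y$ let
$$u(y)=\max_{Q\ni y}\frac{\#(Y\cap Q)}{(\la\ell(Q))^{1/2}} ,$$
and let $r(y)$ be the sidelength of a maximizing cube. Then $1\le u(y)\le\la^d$. For dyadic numbers $u\geq1$ and $r$ set
$$Z=Z_{u,r}=\{y\in Y:u\le u(y)<2u,\ r(y)=r\}.$$
This splits $Y$ into $O(\log^2\la)$ sets. If a cube $Q$ meets $Z$, then
\begin{align}
\#(Y\cap Q)&\le2u(\la\ell(Q))^{1/2},\label{upperdens}\\
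\#(Y\cap Q)&\ge u(\la r)^{1/2}\qquad\text{if }\ell(Q)=r.\label{lowerdens}
\end{align}

Fix a nonempty $Z$ and $A\ge1$. For each cube $Q$ of sidelength $\min\{r,\la^{-1/2}\}$ that meets $Z$, let $\theta_Q$ be given by Lemma \ref{truncation} with $E=Z\cap Q$. Define
$$\widetilde F_Z=\sum_Q\theta_QF_{Z\cap Q} .$$

\begin{lemma}\label{bilinear}
We have
$$\Big\|\sup_{t\in I}|F_Z\widetilde F_Z|\,\Big\|_{L^2(\Omega)}\lca A^{1/2}\la^{1/4}N^{3/2}.$$
\end{lemma}

\begin{proof}
We use a Whitney decomposition of $Q_\circ\times Q_\circ$, stopped at the scale $\la^{-1/2}$. It consists of products $C\times C'$ of cubes of equal sidelength $H\ge\la^{-1/2}$ at distance $O(H)$. The distance is at least $H$ unless $H=\la^{-1/2}$. There are $O(\log\la)$ values of $H$, so it suffices to treat one of them.

Subdivide $C$ and $C'$ into cubes $B$ and $B'$ of sidelength $V=\min\{r,H\}$, and keep those that meet $Z$. Put $n_B=\#(Z\cap B)$, and let $\widetilde F_{B'}$ be the part of $\widetilde F_Z$ with $Q\subset B'$. We have to bound the sum over these pairs of
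$$M_{B,B'}=\Big\|\sup_{t\in I}|F_{Z\cap B}\widetilde F_{B'}|\,\Big\|_{L^2(\Omega)} .$$

If $r<\la^{-1/2}$, then $B'$ contains just one of the cubes $Q$. Otherwise the cubes $Q$ have sidelength $\la^{-1/2}$. In both cases Lemma \ref{scalar} applies to $\widetilde F_{B'}$ and $y_1,y_2\in B$. By \eqref{upperdens}, for each $y_1\in Z$,
$$\sum_{y_2\in Z}(1+\la H|y_1-y_2|)^{-1/2}\lc uH^{-1/2}\log\la .$$
Expanding $|F_{Z\cap B}|^2$, we obtain
$$\iint\chi\,|F_{Z\cap B}\widetilde F_{B'}|^2dx\,dt\lca AuH^{-1/2}n_Bn_{B'} .$$
For fixed $x$, the $t$-frequencies of $F_{Z\cap B}\widetilde F_{B'}$ lie in an interval of length $O(\la V)$. Lemma \ref{bandwidth} now yields
\begin{equation}\label{pairbound}
M_{B,B'}\lca\big(A\la VuH^{-1/2}n_Bn_{B'}\big)^{1/2}.
\end{equation}

Let $m=u(\la r)^{1/2}$; by \eqref{lowerdens}, $m\le N$. Suppose first that $H\le r$. Then $V=H$ and each cube belongs to $O(1)$ pairs, so $\sum(n_Bn_{B'})^{1/2}\lc N$. Moreover
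$$\la VuH^{-1/2}=\la^{1/2}u(\la H)^{1/2}\le\la^{1/2}N ,$$
and the asserted bound follows.

Suppose next that $H>r$. Then $V=r$, $\la V=m^2/u^2$ and $n_B,n_{B'}\le2m$. Thus \eqref{pairbound} gives
$$M_{B,B'}\lca A^{1/2}u^{-1/2}H^{-1/4}m^2 .$$
By \eqref{lowerdens} there are at most $N/m$ cubes $B$. By \eqref{upperdens} and \eqref{lowerdens}, the number of cubes $B'$ paired with a given $B$ is
$$\lc m^{-1}\min\{N,u(\la H)^{1/2}\}\le m^{-1}N^{1/2}u^{1/2}(\la H)^{1/4}.$$
The product of the last three bounds is $A^{1/2}\la^{1/4}N^{3/2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
It suffices to prove the estimate for each $F_Z$, and we may assume $\alpha\le N$. Set
$$A=\alpha^{3/2}\la^{-1/4}N^{-1}.$$
The desired bound equals $N/(A\alpha)$. It is trivial if $A<1$, so let $A\ge1$. For all $t$,
$$|F_Z-\widetilde F_Z|\le\mathcal E(x):=\sum_Q(1-\theta_Q(x))\,\#(Z\cap Q),$$
and $\int_\Omega\mathcal E\lc N/A$ by \eqref{smallset}. If $|F_Z(x,t)|>\alpha$, then either $\mathcal E(x)>\alpha/2$ or $|F_Z\widetilde F_Z|(x,t)>\alpha^2/2$. By Chebyshev's inequality and Lemma \ref{bilinear},
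$$\meas\Big\{x\in\Omega:\sup_{t\in I}|F_Z|>\alpha\Big\}\lca\frac N{A\alpha}+\frac{A\la^{1/2}N^3}{\alpha^4}.$$
Both terms equal $\la^{1/4}N^2\alpha^{-5/2}$.
\end{proof}

\section{Proof of Lemma \ref{scalar}}\label{scalarsect}

Fix a small $\eps>0$. We may assume that $n\ge1$ and that $\la$ is large in terms of $\eps$. Put
$$V=|y_1-y_2|,\qquad\Lambda=\la VH,\qquad\delta=\la^{-1/2+\eps}.$$
Write $\xi_j=\nabla\phi(x-y_j)$, $\xi_Q=\nabla\phi(x-y_Q)$ and $n_Q=\#E_Q$. Let $\zeta:\R\to[0,1]$ be smooth, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$.

The integral in \eqref{scalarbound} is the sum over $Q,Q'\in\cQ$, $y_3\in E_Q$ and $y_4\in E_{Q'}$ of
\begin{equation}\label{oneterm}
c_{y_3}\overline{c_{y_4}}\iint\chi\,\theta_Q\theta_{Q'}\,e^{i\la t\Psi(x)}dx\,dt,
\end{equation}
where
$$\Psi(x)=\phi(x-y_1)-\phi(x-y_2)+\phi(x-y_3)-\phi(x-y_4).$$
There are at most $\la^{2d}$ terms, so we may change each of them by a negligible amount. We shall insert two cutoffs that depend on $Q,Q'$ but not on $y_3,y_4$, and then sum in $y_3,y_4$ again.

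\medskip
\noindent{\it Integration by parts in $x$.}
Let $\Xi=\xi_1-\xi_2+\xi_Q-\xi_{Q'}$, so that $\nabla\Psi=\Xi+O(\la^{-1/2})$. On the support of $1-\zeta(|\Xi|/\delta)$ we have $|\nabla\Psi|\gtrsim\delta$. The derivatives of order $j$ of this cutoff and of $\chi\theta_Q\theta_{Q'}$ are $O(\la^{j/2})$, and all derivatives of $\Psi$ are $O(1)$. Each integration by parts therefore gains a factor $\la^{1/2}/(\la\delta)=\la^{-\eps}$. So we may insert $\zeta(|\Xi|/\delta)$ in \eqref{oneterm}.

Since $\nabla\phi$ is bi-Lipschitz, the pairs that remain satisfy
\begin{equation}\label{close}
|y_Q-y_{Q'}|\lc V+\delta .
\end{equation}
For the same reason, given $x$ and one of the cubes $Q,Q'$, the condition $|\Xi|\le2\delta$ leaves $O(\la^{d\eps})$ choices for the other cube.

Suppose that $\Lambda\le\la^{6\eps}$; this includes the case $H=\la^{-1/2}$. Sum in $y_3,y_4$, and use the Cauchy--Schwarz inequality in $t$ together with \eqref{flat}. The integral is then
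$$\lc A\sum_{Q,Q'}(n_Qn_{Q'})^{1/2}\meas\{x\in\Omega^*:|\Xi|\le2\delta\}\lc\la^{d\eps}An ,$$
which is sufficient. From now on let $\Lambda>\la^{6\eps}$, and put
$$\kappa=\la^{3\eps}\Lambda^{-1/2}.$$

\medskip
\noindent{\it Integration by parts along rays.}
The cutoffs $\theta_Q$ are too rough for a further integration by parts in $x$. We use instead the vector field
$$X=t\,\partial_t-\frac1{b-1}\inn{x-y_Q}{\nabla_x},$$
which has constant divergence and annihilates $\theta_Q$. We have $X(t\Psi)=t\Pi$, where
\begin{gather*}
\Pi(x)=\Gamma(x,y_1)-\Gamma(x,y_2)+\Gamma(x,y_3)-\Gamma(x,y_4),\\
\Gamma(x,y)=\phi(x-y)-\frac1{b-1}\inn{x-y_Q}{\nabla\phi(x-y)} .
\end{gather*}
By homogeneity, $\nabla_y\Gamma(x,y_Q)=0$ for all $x$. Hence every $x$-derivative of $\nabla_y\Gamma(x,y)$ is $O(|y-y_Q|)$. Using \eqref{close}, $V\lc H$ and $\delta^2\le VH$, we get
\begin{equation}\label{Pider}
|\partial_x^\nu\Pi|\lc VH+(V+\delta)^2\lc VH\qquad\text{for all $\nu$.}
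\end{equation}

We compare $\Pi$ with $P_Q(x)=P(x;y_1,y_2,y_Q)$. Fix $x$ with $|\Xi|\le2\delta$, and set
$$g(\xi)=w(\xi)-\inn{\nabla w(\xi_Q)}\xi,\qquad \xi_*=\xi_1-\xi_2+\xi_Q .$$
By \eqref{identities} and \eqref{defP},
\begin{align*}
\Pi&=g(\xi_1)-g(\xi_2)+g(\xi_3)-g(\xi_4),\\
P_Q&=g(\xi_1)-g(\xi_2)+g(\xi_Q)-g(\xi_*).
\end{align*}
Now $\nabla g(\xi_Q)=0$, $|\xi_3-\xi_Q|\lc\la^{-1/2}$, $|\xi_*-\xi_Q|\lc V$ and $|\xi_4-\xi_*|\lc\delta$. Therefore
\begin{equation}\label{compare}
|\Pi-P_Q|\lc(V+\delta)\delta\lc\la^{2\eps}(VH/\la)^{1/2}=\la^{-\eps}\kappa VH .
\end{equation}

Consider the part of \eqref{oneterm} with amplitude
$$\chi\,\theta_Q\theta_{Q'}\,\zeta(|\Xi|/\delta)\,\big(1-\zeta(P_Q/(\kappa VH))\big).$$
On its support, \eqref{compare} gives $|\Pi|\ge\kappa VH/2$. Thus
$$\la|X(t\Psi)|\gtrsim\kappa\Lambda=\la^{3\eps}\Lambda^{1/2}.$$
We check that $X^j$ of each factor of the amplitude is $O(\Lambda^{j/2})$.

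This is clear for $\chi$ and $\theta_Q$. For $j\ge1$, applying $X^j$ to $(x-y_{Q'})/|x-y_{Q'}|$ gives $O(|y_Q-y_{Q'}|)$. So, by \eqref{close}, $X^j\theta_{Q'}$ is bounded by a constant times the $j$th power of
$$1+\la^{1/2}(V+\delta)\lc\Lambda^{1/2}.$$
All derivatives of $\Xi$ are $O(V+\delta)$, so the same bound holds for $\zeta(|\Xi|/\delta)$. By Lemma \ref{sublevel}, $X^j$ of the last factor is $O(\kappa^{-j})$, and $\kappa^{-1}\le\Lambda^{1/2}$.

In addition, \eqref{Pider} gives $|X^j(t\Pi)|\lc\Lambda^{1/2}|t\Pi|$ on the support. Each integration by parts with $X$ therefore gains a factor $\la^{-3\eps}$, and this part of \eqref{oneterm} is negligible.

\medskip
\noindent{\it The remaining terms.}
What is left is supported over the set
$$S_{Q,Q'}=\{x\in\Omega^*:|\Xi|\le2\delta,\ |P_Q|\le2\kappa VH\}.$$
Sum in $y_3,y_4$ and use \eqref{flat} as before. Up to a negligible error, the integral in \eqref{scalarbound} is
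\begin{equation}\label{schur}
\lc A\sum_{Q,Q'}(n_Q+n_{Q'})\meas(S_{Q,Q'}).
\end{equation}
For fixed $Q$ the sets $S_{Q,Q'}$ have overlap $O(\la^{d\eps})$. Since $|y_Q-y_2|\asymp H$, Lemma \ref{sublevel} gives
$$\sum_{Q'}\meas(S_{Q,Q'})\lc\la^{d\eps}\kappa\log\la .$$

To sum in $Q$ we exchange the roles of $y_1$ and $y_2$. Let $\eta=\xi_1-\xi_2$ and $\Phi(\xi)=w(\xi+\eta)-w(\xi)$, so that $|\nabla\Phi|\lc V$. Then
$$P_Q=\Phi(\xi_2)-\Phi(\xi_Q),\qquad P(x;y_2,y_1,y_{Q'})=\Phi(\xi_{Q'}-\eta)-\Phi(\xi_2).$$
On $S_{Q,Q'}$ we have $|\xi_{Q'}-\eta-\xi_Q|\le2\delta$. Hence, on this set,
$$|P(x;y_2,y_1,y_{Q'})|\lc\kappa VH+V\delta\lc\kappa VH .$$
Lemma \ref{sublevel} now gives the same bound for $\sum_Q\meas(S_{Q,Q'})$ with $Q'$ fixed. Thus \eqref{schur} is $\lc\la^{(d+3)\eps}\Lambda^{-1/2}An\log\la$. Since $\eps$ was arbitrary, the lemma follows. \qed

\section{Application to a single dyadic frequency}\label{onefreq}

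Let $\beta$ be smooth and supported in $[1/2,2]$, with $\sum_{k\in\Z}\beta(2^{-k}\cdot)=1$ on $(0,\infty)$. Note that $\beta(1)=1$. Let $U_\tau=e^{i\tau|D|^a}\beta(|D|)$, with convolution kernel $K_\tau$.

For $R\ge1$ and $1\le\tau\le4$, the kernel $K_{R\tau}(Rz)$ is an oscillatory integral with phase $R(\inn z\xi+\tau|\xi|^a)$. For $z\ne0$ its only critical point is
\begin{equation}\label{crit}
\xi(z,\tau)=-\frac z{|z|}\Big(\frac{|z|}{a\tau}\Big)^{1/(a-1)},
\end{equation}
which is nondegenerate because $a\neq1$. The method of stationary phase (\cite{stein}, ch.~VIII) gives, for every $M$,
\begin{equation}\label{kernel}
K_{R\tau}(Rz)=R^{-d/2}e^{iRc_a\tau^{1-b}\phi(z)}\,\mathfrak a_R(z,\tau)+O\big(R^{-M}(1+|z|)^{-M}\big).
\end{equation}
Here $c_a=(1-a)a^{-b}$. The amplitudes $\mathfrak a_R$ are bounded in $C^\infty$ and are supported where $z$ lies in a fixed compact subset of $\R^d\setminus\{0\}$. Moreover $\mathfrak a_R=\mathfrak a_\infty+O(1/R)$, with $|\mathfrak a_\infty(z,\tau)|\asymp|\beta(|\xi(z,\tau)|)|$.

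\begin{proposition}\label{fixedfreq}
Let $1<p\le5/4$, $p\le r\le p'/2$ and $\eps>0$. For $R=4^j\ge1$,
$$\Big\|\sup_{R\le\tau\le4R}|U_\tau g|\Big\|_r\lc R^{\frac dr-\frac d2+\frac1{2p'}+\eps}\|g\|_p .$$
\end{proposition}

\begin{proof}
Young's inequality handles bounded $R$ and the error term in \eqref{kernel}. In the main term put $t=|c_a|\tau^{1-b}$, which ranges over a compact interval $I\subset(0,\infty)$. By complex conjugation we may ignore the sign of $c_a$. After dilating by $R$, we need the bound $R^{1/(2p')+\eps}\|g\|_p$ for the $L^r(dz)$ norm of
$$\sup_\tau\Big|R^d\int e^{iRt\phi(z-y)}\,\mathfrak a_R(z-y,\tau)\,g(Ry)\,dy\Big| .$$

Divide $y$-space into dyadic cubes of sidelength $c_\circ$, and $z$-space into cubes of sidelength $c_\circ/d$. Each cube interacts with $O(1)$ others and $r\ge p$, so it suffices to consider one pair. After a translation we may assume that $y\in Q_\circ$. Expand $\mathfrak a_R(\cdot,\tau)$ in a Fourier series on a large cube. The coefficients decay rapidly, uniformly in $R$ and $\tau$, and the characters only modulate $g$ and the output. So we may drop the amplitude.

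Finally write $y=(m+v)/R$ with $m\in\Z^d$ and $v\in[0,1)^d$. With $\la=R$, the expression inside the absolute value becomes
$$\int_{[0,1)^d}\ \sum_{m/R\in Q_\circ}g(m+v)\,e_{m/R}(z-v/R,t)\,dv .$$
The points $z-v/R$ lie in a ball $\Omega$ as in \S\ref{modelsect}. Apply Minkowski's inequality, Corollary \ref{maincor}, and H\"older's inequality in $v$.
\end{proof}

\section{Conclusion of the proof}\label{concl}

Let $L_k=\beta(2^{-k}|D|)$ for $k\ge1$, and $L_0=\mathrm{Id}-\sum_{k\ge1}L_k$. For $0\le t\le1$ the kernel of $e^{it|D|^a}L_0$ is $O((1+|x|)^{-d-a})$. Hence the corresponding maximal operator is bounded on $L^p$. For $k\ge1$ we have
\begin{equation}\label{scaling}
e^{it|D|^a}L_kf(x)=U_{2^{ka}t}\big[f(2^{-k}\cdot)\big](2^kx).
\end{equation}
The kernels $K_\tau$ with $0\le\tau\le1$ have a common integrable majorant. So the times $t\le2^{-ka}$ contribute $O(\|f\|_p)$ to the $L^p$ norm of the maximal function. For the other times set
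$$\mathcal M_{k,R}f=\sup_{R\le2^{ka}t\le4R}\big|e^{it|D|^a}L_kf\big|,\qquad R=4^j,\quad1\le R\le2^{ka}.$$
By \eqref{scaling} and Proposition \ref{fixedfreq},
\begin{equation}\label{MkR}
\|\mathcal M_{k,R}f\|_r\lc2^{kd(\frac1p-\frac1r)}R^{\frac dr-\frac d2+\frac1{2p'}+\eps}\|f\|_p .
\end{equation}
On the right hand side we may replace $f$ by $(L_{k-1}+L_k+L_{k+1})f$, whose $L^p$ norm is $O(2^{-ks}\|f\|_{L^p_s})$.

\begin{proof}[Proof of Theorem \ref{globalthm}, sufficiency]
For $r=p$ the constant in \eqref{MkR} is $R^{\sigma(p)+\eps}$. Sum over $R\le2^{ka}$ and then over $k$. For $s>a\,\sigma(p)$ we obtain
$$\sum_{k\ge0}\Big\|\sup_{0\le t\le1}\big|e^{it|D|^a}L_kf\big|\Big\|_p\lc\|f\|_{L^p_s},$$
which implies \eqref{global}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm} (i)]
Let $B$ be a ball of radius $1$. We claim that
\begin{equation}\label{localsum}
\sum_{k\ge0}\Big\|\sup_{0\le t\le1}\big|e^{it|D|^a}L_kf\big|\Big\|_{L^p(B)}\lc\|f\|_{L^p_s}.
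\end{equation}
For $a<1$ this has just been proved, so let $a>1$. For $R\le2^k$ we again use \eqref{MkR} with $r=p$. For $R>2^k$ we use it with $r=p'/2$, followed by H\"older's inequality on $B$. Since $p'\ge5$, the exponent of $R$ is then
$$\frac{4d+1}{2p'}-\frac d2+\eps\le\frac{1-d}{10}+\eps<0 .$$
The sum over $R>2^k$ is therefore controlled by the value at $R=2^k$, which is $2^{k(\sigma(p)+\eps)}$. This proves \eqref{localsum} for $s>\sigma(p)$.

By \eqref{localsum}, for almost every $x$ the series $\sum_ke^{it|D|^a}L_kf(x)$ converges uniformly in $t\in[0,1]$. Each term is continuous in $t$, because $\widehat{L_kf}\in L^1$. At $t=0$ the sum equals $f(x)$ almost everywhere. The assertion follows.
\end{proof}

\section{The counterexamples}\label{sharp}

Let $c_1>0$ be small, and let $g_R(y)=e^{iy_1}\mathbf 1_T(y)$, where
$$T=[-c_1R^{1/2},c_1R^{1/2}]\times[-c_1,c_1]^{d-1}.$$
At $z=-\frac32ae_1$ and $\tau=\frac32$ the critical point \eqref{crit} is $e_1$, and the $\tau$-derivative of its first coordinate is not zero. So there is a small ball $\mathcal B$ centered at this $z$ with the following property. For each $z\in\mathcal B$ there is $\tau(z)\in(1,2)$ such that $\xi(z,\tau(z))$ has first coordinate $1$ and length close to $1$.

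The $z$-gradient of $c_a\tau^{1-b}\phi(z)$ is $\xi(z,\tau)$. By Taylor's formula, the phase of $K_{R\tau(z)}(Rz-y)g_R(y)$ therefore varies by $O(c_1)$ over $y\in T$. For large $R$, \eqref{kernel} gives
\begin{equation}\label{lower}
|U_{R\tau(z)}g_R(Rz)|\gtrsim R^{(1-d)/2},\qquad z\in\mathcal B .
\end{equation}
We shall use the identity $\sigma(p)=\frac{1-d}2+\frac{2d-1}{2p}$.

\begin{proof}[Proof of Theorem \ref{globalthm}, necessity]
Take $R=2^{ka-1}$ and $f=L_k[g_R(2^k\cdot)]$. Then
$$\|f\|_{L^p_s}\lc2^{ks}2^{-kd/p}R^{1/(2p)} .$$
By \eqref{scaling} and \eqref{lower}, the left hand side of \eqref{global} is $\gtrsim R^{(1-d)/2}(2^{-k}R)^{d/p}$. So \eqref{global} implies $R^{\sigma(p)}\lc2^{ks}$, and hence $s\ge a\,\sigma(p)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm} (ii)]
Since $\sigma(p)>d(\frac1p-\frac12)$, we may increase $s$ and assume that
$$s>\min\{a,1\}\,d\big(\tfrac1p-\tfrac12\big).$$
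Then, for fixed $t$, the operator $e^{it|D|^a}$ maps $L^p_s$ continuously into $L^2$ if $a>1$, by Sobolev embedding. If $a<1$, it maps $L^p_s$ continuously into $L^p$. Indeed, \eqref{kernel} and interpolation between $L^1$ and $L^2$ give $\|U_\tau\|_{p\to p}\lc(1+\tau)^{d(1/p-1/2)}$.

Choose $0<\mu<\min\{a,1\}$ with $s<\mu\,\sigma(p)$. Let $R=2^{k\mu}$, let $C_1$ be a large constant, and define
$$f_k=R^{(d-1)/2}L_k\Big[\sum_{m\in\Z^d,\ |m|\le2^k/R}g_R(2^k\cdot-C_1Rm)\Big].$$
The translates have disjoint supports, so
$$\|f_k\|_{L^p_s}\lc2^{ks}R^{(d-1)/2}R^{(1/2-d)/p}=2^{ks}R^{-\sigma(p)}\to0 .$$

Let $x=2^{-k}R(z+C_1m)$ with $z\in\mathcal B$, and let $t=2^{-ka}R\tau(z)$. By \eqref{kernel}, the translates other than the $m$th contribute $O(R^{-M})$ to $e^{it|D|^a}f_k(x)$. So \eqref{lower} gives $|e^{it|D|^a}f_k(x)|\gtrsim1$. These points $x$ form a set of measure $\gtrsim1$ inside a fixed ball $B$. By continuity and compactness, after halving the lower bound we need only finitely many times $t\le2^{1+k(\mu-a)}$ for each $k$. All these times together form a sequence $t_j\to0$.

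Suppose that $\sup_j|e^{it_j|D|^a}f|$ were finite almost everywhere on $B$ for every $f\in L^p_s$. By the Banach principle (\cite{garsia}, ch.~1), this maximal function would then tend to $0$ in measure on $B$ as $\|f\|_{L^p_s}\to0$. The functions $f_k$ show that it does not.
\end{proof}

\end{document}
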